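\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\xx}{\bm{x}}
\newcommand{\ee}{\bm{e}}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator*{\Ave}{Ave}

\begin{document}

\title[Democracy in $\ell_p$ by counting]{A counting proof that quasi-greedy bases\\ in $\ell_p$ ($0<p<1$) are democratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
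Albiac, Ansorena and Wojtaszczyk proved that every quasi-greedy basis of $\ell_p$, $0<p<1$, is democratic, with fundamental function of order $m^{1/p}$. We give a short proof that starts from the definition of a quasi-greedy basis and uses only the $p$-triangle inequality, the pigeonhole principle and an average over subsets. The argument also gives the general form of their theorem, which covers separable $\SL_p$-spaces with the bounded approximation property.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Konyagin and Temlyakov \cite{KT} introduced quasi-greedy bases and democratic bases in order to describe the performance of the thresholding greedy algorithm. Neither property implies the other, and together they characterize almost greedy bases \cite{DKKT,AABW}. In a few spaces, however, quasi-greediness forces democracy. This note gives an elementary explanation of why $\ell_p$, $0<p<1$, is one of them.

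We first fix the terminology. Let $\XX$ be a quasi-Banach space over the real or complex field $\FF$. A \emph{basis} of $\XX$ is a sequence $\XB=(\xx_n)_{n=1}^\infty$ with dense linear span that has biorthogonal functionals $(\xx_n^*)_{n=1}^\infty$ in $\XX^*$ and satisfies
\[
a:=\sup_n\|\xx_n\|<\infty,\qquad b:=\sup_n\|\xx_n^*\|<\infty .
\]
It need not be a Schauder basis. The letters $a$ and $b$ keep this meaning throughout. By density, $\lim_n\xx_n^*(f)=0$ for all $f\in\XX$. We may therefore define $A_m(f)$ as the set of indices of the $m$ coefficients of $f$ of largest modulus, with ties resolved in favour of smaller indices. The basis is \emph{quasi-greedy} if the maps
\[
\GG_m(f)=\sum_{n\in A_m(f)}\xx_n^*(f)\,\xx_n
\]
satisfy $\|\GG_m(f)\|\le C\|f\|$ with $C$ independent of $f$ and $m$.

For a finite set $A\subseteq\NN$ put $\Ind_A=\sum_{n\in A}\xx_n$. The basis is \emph{democratic} if the ratios $\|\Ind_A\|/\|\Ind_B\|$ with $|A|=|B|\ge1$ are bounded. Its \emph{lower} and \emph{upper democracy functions} are
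\[
\varphi_l(m)=\inf_{|A|\ge m}\|\Ind_A\|,\qquad
\varphi_u(m)=\sup_{|A|\le m}\|\Ind_A\| .
\]
We write $\alpha_m\approx\beta_m$ when $\alpha_m/\beta_m$ is bounded above and away from zero.

\subsection*{When quasi-greediness implies democracy}
All quasi-greedy bases are democratic in $\ell_2$ \cite{W00}, in $c_0$ \cite{DKK} and in $\ell_1$ \cite{DST}. The first result comes from type and cotype, and the other two from Grothendieck's inequality. Albiac, Ansorena and Wojtaszczyk added the first nonlocally convex spaces to this list.

\begin{theorem}[{\cite[Theorem 1.3]{AAW}}]\label{thm:main}
Every quasi-greedy basis of $\ell_p$, $0<p<1$, satisfies
\[
\varphi_l(m)\approx m^{1/p}\approx\varphi_u(m),\quad m\in\NN,
\]
and so is democratic.
\end{theorem}

The $p$-triangle inequality gives $\|\Ind_A\|^p\le a^p|A|$. The task is thus to find $c>0$ such that
\begin{equation}\label{eq:goal}
\|\Ind_A\|^p\ge c\,|A|,\quad A\subseteq\NN\text{ finite}.
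\end{equation}

The proof in \cite{AAW} starts from the theorem that quasi-greedy bases of quasi-Banach spaces have uniformly bounded restricted truncation operators \cite[Theorem 4.13]{AABW}. A logarithmic bound for the conditionality constants and Khintchine's inequality then give \eqref{eq:goal} up to a power of $\log|A|$. An embedding into a weak Lorentz space shows that coefficient sequences are summable, and a second pass through the argument removes the logarithm. Later, Albiac, Ansorena and Bello \cite{AABello} developed an approach for spaces with a strongly absolute basis, which covers $\ell_p$ as well as Hardy spaces. Their tools include the same truncation theorem, a lattice form of Khintchine's inequality, Lorentz embeddings, Banach envelopes and a marriage lemma. We know of no other proof.

None of these tools is needed here. What we keep from \cite{AAW,AABello} is the large coefficient technique, which goes back to Kalton \cite{K77} (see also Wojtaszczyk \cite{W97}): for each $n$ there is a coordinate $j$ at which the product $\xx_n^*(\ee_j)\,\xx_n(j)$ is large. Here $(\ee_j)_{j=1}^\infty$ is the unit vector system, and $f(j)$ is the $j$th coordinate of $f\in\ell_p$. The effort in \cite{AAW} goes into bounding the sum of these products over an arbitrary finite set of indices $n$. We only bound the number of large ones. For that it is enough to look at sets of one fixed size, on which the coefficients can be made equal at the cost of a small perturbation.

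The proof of Theorem~\ref{thm:main} consists of Lemma~\ref{lem:flat} in Section~\ref{sec:prelim} and of Lemmas~\ref{lem:few} and~\ref{lem:max} and a final count in Section~\ref{sec:main}. It quotes no result. The rest of Section~\ref{sec:main} recovers the extension to subspaces obtained in \cite{AAW}. In the Appendix we adapt the method to $\ell_1$.

\section{Preliminaries}\label{sec:prelim}
\noindent
The general form of the theorem is stated in \cite{AAW} in terms of the \emph{restricted truncation operators}
\[
\UU_m(f)=\min_{n\in A_m(f)}|\xx_n^*(f)|\sum_{n\in A_m(f)}\sgn(\xx_n^*(f))\,\xx_n ,
\]
where $\sgn(t)=t/|t|$ and $\sgn(0)=1$. Following current usage, we call a basis \emph{truncation quasi-greedy} if $\|\UU_m(f)\|\le C\|f\|$ with $C$ independent of $f$ and $m$. A reader interested only in Theorem~\ref{thm:main} may ignore this notion. We set $\GG_0=\UU_0=0$.

Either hypothesis will be used only through the next lemma. Its proof is the standard perturbation that breaks ties (cf.\ \cite[Lemma 2.1]{AABer}).

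\begin{lemma}\label{lem:flat}
Let $\XB$ be a quasi-greedy or truncation quasi-greedy basis of a closed subspace $\XX$ of $\ell_p$, $0<p\le1$. There is a constant $K$ such that, for $f\in\XX$, $t\in\FF$ and $B\subseteq\NN$ finite,
\begin{equation}\label{eq:flat}
\|t\,\Ind_B\|\le K\|f\|\quad\text{whenever }\xx_n^*(f)=t\text{ for all }n\in B.
\end{equation}
In particular, $\|\Ind_B\|\le K\|\Ind_A\|$ if $B\subseteq A$.
\end{lemma}

\begin{proof}
We may assume that $B\ne\emptyset$ and, by homogeneity, that $t=1$. The set $F=\{n\colon|\xx_n^*(f)|>1\}$ is finite and disjoint from $B$. Let $k=|F|$ and $l=k+|B|$. For $s>1$ close enough to $1$, the coefficients of
\[
g=f+(s-1)\Ind_B
\]
have modulus greater than $s$ on $F$, are equal to $s$ on $B$, and have modulus at most $1$ elsewhere. Hence
\[
\Ind_B=s^{-1}\GG_l(g)-s^{-1}\GG_k(g)=s^{-1}\UU_l(g)-\mu^{-1}\UU_k(g),
\]
where $\mu=\min_{n\in F}|\xx_n^*(g)|>1$ (take $\mu=s$ if $F$ is empty). Under either hypothesis, $\|\Ind_B\|^p\le2C^p\|g\|^p$. Letting $s\to1$ gives \eqref{eq:flat} with $K=2^{1/p}C$.
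\end{proof}

\section{Democracy in $\ell_p$ and in $\SL_p$-spaces, $0<p<1$}\label{sec:main}
\noindent
In the next two lemmas, $\XB$ is a basis of a closed subspace $\XX$ of $\ell_p$, $0<p\le1$, that satisfies \eqref{eq:flat}. The first one is the key step.

\begin{lemma}\label{lem:few}
For every $\delta>0$ there is $N\in\NN$ such that, for all $j\in\NN$ and all $f\in\XX$ with $\|f\|\le1$, the set
\[
E=\{n\in\NN\colon|\xx_n^*(f)\,\xx_n(j)|\ge\delta\}
\]
has at most $N$ elements.
\end{lemma}

\begin{proof}
Choose first $r\in\NN$ and then $\eta>0$ so that
\[
r\delta/2>2^{1/p}K,\qquad r(a\eta)^p\le1,\qquad b\eta\le\delta/2 .
\]
Partition $\{(t,s)\in\FF^2\colon|t|\le b,\ |s|\le a\}$ into finitely many cells, say $M$, of diameter at most $\eta$. The number $N=rM$ depends on neither $f$ nor $j$.

Suppose that $|E|>N$. Then there is $B\subseteq E$ with $|B|=r$ such that the pairs $(\xx_n^*(f),\xx_n(j))$, $n\in B$, all lie in one cell. Let $(t,s)$ be one of these pairs, and put
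\[
g=f+\sum_{n\in B}\bigl(t-\xx_n^*(f)\bigr)\xx_n .
\]
Then $\xx_n^*(g)=t$ for $n\in B$, and $\|g\|^p\le1+r(a\eta)^p\le2$. Using \eqref{eq:flat} and then looking at the $j$th coordinate, we get
\[
2^{1/p}K\ge\|t\,\Ind_B\|\ge\Bigl|t\sum_{n\in B}\xx_n(j)\Bigr|\ge r\bigl(|ts|-b\eta\bigr)\ge r\delta/2 .
\]
This contradicts the choice of $r$.
\end{proof}

The second lemma is a routine averaging argument. It takes the place of the square function estimate \cite[Lemma 3.4]{AAW}.

\begin{lemma}\label{lem:max}
For every finite nonempty set $A\subseteq\NN$,
\[
\sum_{j=1}^\infty\max_{n\in A}|\xx_n(j)|^p\le2K^p\|\Ind_A\|^p .
\]
\end{lemma}

\begin{proof}
Fix $j\in\NN$ and $n\in A$. The subsets of $A$ fall into pairs $B$, $B\cup\{n\}$ with $n\notin B$, and for each pair
\[
|\xx_n(j)|^p\le|\Ind_B(j)|^p+|\Ind_{B\cup\{n\}}(j)|^p .
\]
Averaging over the pairs gives $|\xx_n(j)|^p\le2\Ave_{B\subseteq A}|\Ind_B(j)|^p$. Now take the maximum over $n\in A$, sum over $j$, and use $\|\Ind_B\|\le K\|\Ind_A\|$.
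\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:flat}, the basis satisfies \eqref{eq:flat}. For each $n$ we have $\sum_j|\xx_n^*(\ee_j)\,\xx_n(j)|^p\le(ab)^p$, and hence
\begin{equation}\label{eq:peak}
1=\xx_n^*(\xx_n)=\sum_{j=1}^\infty\xx_n^*(\ee_j)\,\xx_n(j)
\le(ab)^p\max_j|\xx_n^*(\ee_j)\,\xx_n(j)|^{1-p}.
\end{equation}
So we can choose a coordinate $j=\sigma(n)$ with
\[
|\xx_n^*(\ee_j)\,\xx_n(j)|\ge\delta:=(ab)^{-p/(1-p)} .
\]
In particular, $|\xx_n(\sigma(n))|\ge\delta/b$. By Lemma~\ref{lem:few} with $f=\ee_j$, the map $\sigma$ takes each value $j$ at most $N$ times. Thus, for every finite nonempty set $A$, Lemma~\ref{lem:max} gives
\begin{equation}\label{eq:count}
2K^p\|\Ind_A\|^p\ge\Bigl(\frac{\delta}{b}\Bigr)^p|\sigma(A)|\ge\Bigl(\frac{\delta}{b}\Bigr)^p\frac{|A|}{N}.
\end{equation}
This is \eqref{eq:goal}.
\end{proof}

We turn to the subspaces of $\ell_p$ treated in \cite{AAW}.

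\begin{definition}
A closed subspace $\XX$ of $\ell_p$ has the \emph{compact extension property} if each compact operator from $\XX$ into a quasi-Banach space $\YY$ is the restriction of a compact operator from $\ell_p$ into $\YY$.
\end{definition}

The only new difficulty is that $\ee_j$ need not belong to $\XX$. We find substitutes by extending a quotient map and then lifting. The first paragraph of the next proof is a known observation (see the comments before \cite[Theorem 2.2]{K84}).

\begin{lemma}\label{lem:lift}
Let $\XB$ be a basis of a closed subspace $\XX$ of $\ell_p$, $0<p<1$, with the compact extension property. There is $D>0$ such that for every finite nonempty set $A\subseteq\NN$ there are vectors $f_j\in\XX$ with $\|f_j\|\le1$ and
\[
\sum_{j=1}^\infty\xx_n^*(f_j)\,\xx_n(j)=\frac1D,\quad n\in A.
\]
\end{lemma}

\begin{proof}
There is $D$ such that every linear contraction from $\XX$ into a finite-dimensional $p$-normed space has an extension to $\ell_p$ of norm less than $D$. Otherwise, for each $k$ we could pick such a contraction $S_k\colon\XX\to\YY_k$ whose extensions all have norm at least $4^k$. The operator $f\mapsto(2^{-k}S_kf)_{k=1}^\infty$ into the $\ell_p$-sum of the spaces $\YY_k$ is compact, being a norm limit of finite-rank operators. If $R$ is a bounded extension of it, then $2^k$ times the $k$th component of $R$ extends $S_k$. So $4^k\le2^k\|R\|$ for all $k$, which is impossible.

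Given $A$, define $Q\colon\XX\to\FF^A$ by $Qf=(\xx_n^*(f))_{n\in A}$. This map is onto and has closed kernel, so we can give $\FF^A$ the quotient $p$-norm $\|y\|=\inf\{\|f\|\colon Qf=y\}$. Extend $Q$ to $T\colon\ell_p\to\FF^A$ with $\|T\|<D$. For each $j$ there is $f_j\in\XX$ with $\|f_j\|\le1$ and $T\ee_j=D\,Qf_j$. For $n\in A$,
\[
Q\xx_n=T\xx_n=D\sum_{j=1}^\infty\xx_n(j)\,Qf_j ,
\]
and the $n$th coordinate of this identity is the assertion.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{AAW}}]\label{thm:sub}
Let $\XX$ be a closed subspace of $\ell_p$, $0<p<1$, with the compact extension property. Every quasi-greedy or truncation quasi-greedy basis of $\XX$ satisfies $\varphi_l(m)\approx m^{1/p}\approx\varphi_u(m)$, and so is democratic.
\end{theorem}

\begin{proof}
Take $K$ from Lemma~\ref{lem:flat} and $D$ from Lemma~\ref{lem:lift}. Define $\delta$ by $(ab)^p\delta^{1-p}=1/D$, and take $N$ from Lemma~\ref{lem:few}. Given $A$, let $(f_j)_{j=1}^\infty$ be as in Lemma~\ref{lem:lift}. As in \eqref{eq:peak},
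\[
\frac1D\le(ab)^p\max_j|\xx_n^*(f_j)\,\xx_n(j)|^{1-p},\quad n\in A .
\]
So for each $n\in A$ there is $j=\sigma(n)$ with $|\xx_n^*(f_j)\,\xx_n(j)|\ge\delta$. Then $|\xx_n(\sigma(n))|\ge\delta/b$, and by Lemma~\ref{lem:few} with $f=f_j$ the map $\sigma$ takes each value $j$ at most $N$ times. Lemma~\ref{lem:max} gives \eqref{eq:count}, with constants independent of $A$.
\end{proof}

Finally, we recall from \cite{K84} that a closed subspace $\XX$ of $\YY$ is \emph{locally complemented} if there is a constant $C$ with the following property: for each finite-dimensional $V\subseteq\YY$ and each $\epsilon>0$, some operator $T\colon V\to\XX$ satisfies $\|T\|\le C$ and $\|Tf-f\|\le\epsilon\|f\|$ for $f\in V\cap\XX$. For $0<p<1$, the \emph{$\SL_p$-spaces} are the isomorphic copies of locally complemented subspaces of spaces $L_p(\mu)$.

\begin{corollary}[{\cite[Corollary 3.9(i)]{AAW}}]
Let $0<p<1$. Every quasi-greedy basis of an $\SL_p$-space with the bounded approximation property satisfies $\varphi_l(m)\approx m^{1/p}\approx\varphi_u(m)$.
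\end{corollary}

\begin{proof}
As in \cite{AAW}, we use two results of Kalton. A separable $\SL_p$-space with the bounded approximation property is isomorphic to a locally complemented subspace of $\ell_p$ \cite[Theorem 6.4]{K84}, and such a subspace has the compact extension property \cite[Theorem 3.4]{K84}. Isomorphisms preserve both quasi-greediness and the conclusion, so Theorem~\ref{thm:sub} applies.
\end{proof}

\section{Appendix. The method in $\ell_1$}
\noindent
In the proof of Theorem~\ref{thm:main}, the assumption $p<1$ served only to extract a single large product from \eqref{eq:peak}. For $p=1$ we can instead keep every coordinate $j$ for which $\xx_n^*(\ee_j)$ is large. This proves the $\ell_1$ case of a theorem of Dilworth, Soto-Bajo and Temlyakov, with Khintchine's inequality in place of Grothendieck's. We do not recover their result for general GT spaces.

\begin{theorem}[{see \cite[Theorem 4.2]{DST}}]
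Every quasi-greedy or truncation quasi-greedy basis of $\ell_1$ satisfies $\varphi_l(m)\approx m\approx\varphi_u(m)$.
\end{theorem}

\begin{proof}
By the Khintchine and Cauchy--Schwarz inequalities, there is an absolute constant $\kappa>0$ such that, whenever $|B|=r\ge1$,
\[
\kappa\,r^{-1/2}\sum_{n\in B}|\xx_n(j)|\le\Ave_{\varepsilon_n=\pm1}\Bigl|\sum_{n\in B}\varepsilon_n\,\xx_n(j)\Bigr|,\quad j\in\NN.
\]
We have $\|\xx_n\|\ge1/b$, and Lemma~\ref{lem:flat} gives $\|\sum_{n\in B}\varepsilon_n\xx_n\|\le2K\|\Ind_B\|$. Summing over $j$, we obtain $\kappa\,r^{1/2}\le2bK\|\Ind_B\|$. Put $\delta=1/(2a)$, and fix $r$ so large that $\delta\|\Ind_B\|>2K$ whenever $|B|=r$.

Partition $\{t\in\FF\colon|t|\le b\}$ into $M$ cells of diameter at most $1/(ar)$. We claim that each set
\[
E_j=\{n\in\NN\colon|\xx_n^*(\ee_j)|\ge\delta\}
\]
has at most $N=rM$ elements. If not, there is $B\subseteq E_j$ with $|B|=r$ such that the numbers $\xx_n^*(\ee_j)$, $n\in B$, lie in one cell. Let $t$ be one of them. The vector $\ee_j+\sum_{n\in B}(t-\xx_n^*(\ee_j))\xx_n$ has norm at most $2$, so \eqref{eq:flat} gives $\delta\|\Ind_B\|\le2K$, a contradiction.

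For every $n$, since $\delta\|\xx_n\|\le1/2$,
\[
1=\sum_{j=1}^\infty\xx_n^*(\ee_j)\,\xx_n(j)\le\frac12+b\sum_{j\colon n\in E_j}|\xx_n(j)| .
\]
Summing over $n\in A$ and applying Lemma~\ref{lem:max}, we conclude that
\[
\frac{|A|}{2b}\le\sum_{j=1}^\infty\,\sum_{n\in A\cap E_j}|\xx_n(j)|
\le N\sum_{j=1}^\infty\max_{n\in A}|\xx_n(j)|\le2NK\|\Ind_A\| .
\]
Together with $\|\Ind_A\|\le a|A|$, this proves the theorem.
\end{proof}

\end{document}
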